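# A short proof of the Finsler structure theorems for Busemann G-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujioka and Gu proved that a Busemann G-space whose squared distance functions are locally semiconcave, or locally semiconvex and differentiable, is a manifold with a canonical differentiable DC atlas and a continuous Finsler metric. We give a short, self-contained proof that uses no angles or strainers. The charts come from linear independence and the nearest-point proof of the inverse function theorem. In the semiconcave case we obtain a $C^{1,1}$ atlas and a locally Lipschitz metric, in place of $C^{1,1/2}$ and $1/2$-Hölder. The same lemmas show that every locally semiconvex G-space is a topological manifold.

## 1. Introduction

### Definitions

We write $|xy|$ for the distance, $\|\cdot\|$ for the Euclidean norm, and
$$d_p(x)=|px|,\qquad u_p(x)=|px|^2 .$$
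A *segment* is an isometric embedding of an interval. A *G-space* [4] is a proper geodesic metric space $X$ with the following two properties.

- **(G1)** Every point has a neighborhood $U$ such that each compact segment in $U$ can be prolonged, as a segment, beyond either endpoint.
- **(G2)** If $x\ne y$, $|xy|+|yz_i|=|xz_i|$ for $i=1,2$, and $|yz_1|=|yz_2|$, then $z_1=z_2$.

We assume that $X$ is not a point.

A function $w$ on an open set $W\subset X$ is *$\lambda$-semiconvex* if it is locally Lipschitz and $w(\gamma(t))+\lambda t^2$ is convex for every segment $\gamma$ in $W$. It is *semiconvex* if this holds near each point for some $\lambda$. It is *DC* if it is locally a difference of semiconvex functions. We call $w$ *regular* if it is semiconvex and differentiable along every segment.

Following [5], $X$ is *locally semiconvex* if every point has a neighborhood $U$ and a constant $\lambda\ge0$ such that $u_p$ is $\lambda$-semiconvex on $U$ for all $p\in U$. It is *locally semiconcave* if the same holds for $-u_p$. It is *locally differentiable* if every point has a neighborhood $U$ such that each $u_p$, $p\in U$, is differentiable along segments in $U$. A ball $B(x,r)$ is *normal* if $\bar B(x,10r)$ lies in a set $U$ as in (G1) and as in the hypotheses being assumed.

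### Results

**Theorem A.** *Let $X$ be a locally semiconvex, locally differentiable G-space. Then $X$ is a topological manifold. It has an atlas of bi-Lipschitz charts $(u_{p_1},\dots,u_{p_n})$ with the following properties.*

1. *Regular functions are $C^1$ in every chart, and the transition maps are $C^1$.*
2. *A function is DC if and only if it is DC in coordinates. Hence the transition maps preserve DC functions.*
3. *There is a continuous function $F:TX\to\mathbb R$, a norm on each fiber, such that $|xy|$ is the infimum of the $F$-lengths of $C^1$ curves from $x$ to $y$.*

*In particular, the atlas is canonical: $u_p$ is $C^1$ and DC in coordinates on every normal ball containing $p$.*

**Theorem B.** *A locally semiconcave G-space is locally semiconvex and locally differentiable, so Theorem A applies. Moreover, the atlas is $C^{1,1}$, each $u_p$ is $C^{1,1}$ on every normal ball containing $p$, and $F$ is locally Lipschitz.*

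Here $C^{1,1}$ means that the first derivatives are locally Lipschitz.

**Theorem C.** *Every locally semiconvex G-space is a topological manifold.*

### Previous work

Theorems A and C are Theorems 1.2 and 1.5 of Fujioka and Gu [5]. Their Theorem 1.1 treats locally semiconcave G-spaces. It gives a canonical $C^{1,1/2}$ and DC atlas, and a continuous Finsler metric that is locally $1/2$-Hölder in the base point. Theorem B contains that statement.

The results of [5] extend work under Alexandrov and CAT bounds by Berestovskii [2, 3], Otsu–Shioya [9], Perelman [10] and Lytchak–Nagano [8]. As recounted in [5], Pogorelov obtained a Lipschitz Finsler metric assuming both semiconcavity and semiconvexity [11]. He also obtained a continuous one under an axiom of continuous differentiability [12]. For Alexandrov spaces with positive injectivity radius, Lipschitz regularity of the metric is proved in [14, Theorem 4.14].

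In [6], Fujioka and Gu show that G-spaces with convex small balls are manifolds. They note that neither this hypothesis nor that of Theorem C evidently implies the other. The recent preprint [15] concerns the related class of Busemann convex spaces; its text was not available to us.

### What is new

The main contribution is the proof. It uses only calculus, compactness and convex functions of one variable. The table shows what replaces each part of the argument in [5].

| Task | In [5] | Here |
|---|---|---|
| The two hypotheses | Two parallel arguments | One implies the other (Lemma 1) |
| First derivatives | Angle calculus and uniform convergence of comparison angles | Convergence of slopes of convex functions (Lemma 2) |
| Charts | Strainers, a metric open map lemma, the strainer number | A bi-Lipschitz distance map with the fewest components |
| $C^1$ structure and $F$ | Speeds and tangent geodesics of strainer curves | A linear system and the explicit formula (7) |
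| DC structure | Special functions and an extremal argument along strainer curves | Comparison of two midpoints |
| Theorem C | A second notion of strainer, Hausdorff dimension, Baire category, a homogeneity theorem | The chart lemmas again, and a point reflection |

The implication in Theorem B and the resulting gain in regularity appear to be new in this generality. Since Lipschitz functions have locally bounded variation, they answer Question 7.1 of [5] in the semiconcave case. The implication also shows that Pogorelov's two-sided hypothesis is really one-sided, although we do not use his theorem.

Several ideas are borrowed, and all are proved here in the form needed. Embedding by finitely many distance functions goes back to Berestovskii [1]. Coordinates are discarded from such an embedding in [6], by means of a Helly theorem. Lemma 6 is the nearest-point step in the classical proof of the inverse function theorem. Opposite points are used to prove differentiability in [5, Lemma 4.1]. Making a function monotone by adding distances to opposite points is Perelman's idea [10]. Metric and coordinate midpoints are compared in [13] and [7].

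## 2. Segments and derivatives

Fix $x_0\in X$ and a normal ball $B=B(x_0,r)$. Write $kB=B(x_0,kr)$.

Let $x,y\in3B$ be distinct. By (G1) and completeness, any segment from $x$ to $y$ extends to a segment
$$\gamma_{xy}:[-6r,6r]\to9B,\qquad \gamma_{xy}(0)=x,\quad \gamma_{xy}(|xy|)=y .$$
It is unique: apply (G2) to the pair $x,y$ and then to the pair $\gamma_{xy}(6r),y$. By uniqueness and the Arzelà–Ascoli theorem, it depends continuously on $(x,y)$. We write $[xy]$ for its part between $x$ and $y$. By the triangle inequality, $[yz]\subset B(x,2\rho)$ whenever $y,z\in B(x,\rho)$.

For $x,p\in3B$, define the *reflection* by $\sigma_x(p)=\gamma_{xp}(-|xp|)$ if $p\neq x$, and $\sigma_x(x)=x$. If $p'=\sigma_x(p)$, then for every $y\in X$
$$u_p(y)+u_{p'}(y)\ \ge\ \tfrac12\bigl(|py|+|p'y|\bigr)^2\ \ge\ \tfrac12|pp'|^2\ =\ u_p(x)+u_{p'}(x). \tag{1}$$

A continuous midpoint-convex function is convex. So a locally Lipschitz function $w$ is $\lambda$-semiconvex if and only if
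$$\Delta w:=w(y)+w(z)-2w(m)\ \ge\ -\tfrac\lambda2|yz|^2 \tag{2}$$
for every segment $[yz]$ in its domain, where $m$ is the midpoint.

**Lemma 1.** *If $X$ is locally semiconcave, then each $u_p$ with $p\in3B$ is $\lambda$-semiconvex and regular on $3B$.*

*Proof.* Let $[yz]\subset3B$ have midpoint $m$, and put $p'=\sigma_m(p)\in9B$. By (1), $u_p+u_{p'}$ has a minimum at $m$. Together with the semiconcavity of $u_{p'}$, this gives
$$\Delta u_p\ge-\Delta u_{p'}\ge-\tfrac\lambda2|yz|^2 .$$
Along a segment, semiconvexity makes the left derivative of $u_p$ at most the right derivative. Semiconcavity gives the reverse inequality. ∎

Thus, in all three theorems, the functions $u_p$ with $p\in3B$ are $\lambda$-semiconvex on $3B$. In Theorems A and B they are also regular. Sections 3 and 4 use the hypotheses only in this form.

We label directions at all points of $B$ by the one compact set
$$P=\{q:|x_0q|=2r\}.$$
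For $x\in B$, $q\in P$ and a DC function $w$ defined near $x$, let
$$Dw(x,q)=\lim_{t\downarrow0}\frac{w(\gamma_{xq}(t))-w(x)}t .$$
This is linear in $w$ and is bounded in absolute value by the Lipschitz constant of $w$. We apply $D$ to maps into $\mathbb R^k$ componentwise.

If $[yz]\subset B$, its prolongation beyond $z$ meets $P$ at some point $q$, because $\gamma_{yz}(6r)\notin2B$. By uniqueness, the segment from any point of $[yz]$ toward $q$ runs along $\gamma_{yz}$. Hence, for $w$ DC near $[yz]$,
$$w(z)-w(y)=\int_0^{|yz|}Dw(\gamma_{yz}(t),q)\,dt . \tag{3}$$

**Lemma 2.** *Let $w_k\to w$ uniformly on a neighborhood of $x\in B$ on which all these functions are $\mu$-semiconvex. Let $(x_k,q_k)\to(x,q)$ in $B\times P$. If $w\circ\gamma_{xq}$ is differentiable at $0$, then $Dw_k(x_k,q_k)\to Dw(x,q)$.*

*Proof.* For large $k$, the functions $\varphi_k(t)=w_k(\gamma_{x_kq_k}(t))+\mu t^2$ are convex on a fixed interval around $0$. They converge pointwise to $w(\gamma_{xq}(t))+\mu t^2$. For small $t>0$, convexity gives
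$$\frac{\varphi_k(0)-\varphi_k(-t)}t\le Dw_k(x_k,q_k)\le\frac{\varphi_k(t)-\varphi_k(0)}t .$$
Let $k\to\infty$ and then $t\to0$. ∎

In particular, $Dw$ is continuous when $w$ is regular.

**Corollary 3.** *Let $w$ be a linear combination of regular functions near $x\in B$, with $Dw(x,\cdot)=0$. Then for every $\varepsilon>0$, $w$ is $\varepsilon$-Lipschitz on some neighborhood of $x$.*

*Proof.* Since $Dw$ is continuous and $P$ is compact, $|Dw|\le\varepsilon$ on $B(x,2\rho)\times P$ for some $\rho>0$. Apply (3) to $y,z\in B(x,\rho)$. ∎

## 3. Three lemmas on maps

This section does not assume differentiability. A *distance map* is a map $f=(u_{p_1},\dots,u_{p_n})$ with all $p_i\in P$. It is Lipschitz on $B$. "Bi-Lipschitz" always means bi-Lipschitz onto the image.

**Lemma 4 (enough coordinates).** *Some distance map is bi-Lipschitz near $x_0$.*

*Proof.* For $p\in P$ we have $u_p(\gamma_{x_0p}(t))=(2r-t)^2$, which has derivative $-4r$ at $0$. By Lemma 2, $Du_p<-r$ on an open neighborhood $V_p\times P_p$ of $(x_0,p)$ in $B\times P$. Choose $p_1,\dots,p_n$ so that the sets $P_{p_i}$ cover $P$.

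If $y\neq z$ are close to $x_0$, then $[yz]\subset\bigcap_iV_{p_i}$. The point $q$ in (3) lies in some $P_{p_i}$, and for this $i$ we get $u_{p_i}(y)-u_{p_i}(z)\ge r|yz|$. ∎

**Lemma 5 (deleting a coordinate).** *For every bi-Lipschitz map $f:W\to\mathbb R^n$ there is $\varepsilon>0$ with the following property. If $a$ is a unit vector and $a\cdot f$ is $\varepsilon$-Lipschitz on $W'\subset W$, then $f|_{W'}$ remains bi-Lipschitz after a suitable component is deleted.*

*Proof.* Suppose $\|f(y)-f(z)\|\ge\kappa|yz|$ with $\kappa>0$, and put $\varepsilon=\kappa/(2\sqrt n)$. After reordering, $|a_n|\ge1/\sqrt n$. For $y,z\in W'$ write $f(y)-f(z)=(\xi',\xi_n)\in\mathbb R^{n-1}\times\mathbb R$. Then $|\xi_n|\le\sqrt n\,(\|\xi'\|+\varepsilon|yz|)$, so
$$\kappa|yz|\le\|\xi'\|+|\xi_n|\le(1+\sqrt n)\|\xi'\|+\tfrac\kappa2|yz| .$$
This bounds $\|\xi'\|$ below by a positive multiple of $|yz|$. ∎

Since $X$ has no isolated points, a map with no components is never bi-Lipschitz on a nonempty open set.

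**Lemma 6 (nearest points).** *Let $W\subset B$ be open, and let $g:W\to\mathbb R^k$ be injective with semiconvex components. Suppose that $x\in W$ and that $g(x)$ is not an interior point of $g(W)$. Then every neighborhood of $x$ contains a point $y$ for which some unit vector $a$ satisfies*
$$a\cdot Dg(y,q)\le0\quad\text{for all }q\in P .$$
*If the components of $g$ are regular, then equality holds for all $q$.*

*Proof.* Take any small $\rho>0$ with $\bar B(x,\rho)\subset W$. By injectivity and compactness, there is $\eta>0$ such that $\|g(z)-g(x)\|\ge2\eta$ whenever $|xz|=\rho$. Choose $\xi\notin g(W)$ with $\|\xi-g(x)\|<\eta$. Then $\|g-\xi\|^2$ attains its minimum over $\bar B(x,\rho)$ at a point $y$ with $|xy|<\rho$.

Differentiating along $\gamma_{yq}$ gives $(g(y)-\xi)\cdot Dg(y,q)\ge0$, with equality if the derivative is two-sided. Take $a=(\xi-g(y))/\|\xi-g(y)\|$. ∎

## 4. Proof of Theorem A

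### Step 1. Charts

Let $g=(g_1,\dots,g_k)$ have regular components on an open set $W\subset B$. Call $g$ *independent at $x$* if the functions $Dg_i(x,\cdot)$ on $P$ are linearly independent. Equivalently, the vectors $Dg(x,q_1),\dots,Dg(x,q_k)$ form a basis of $\mathbb R^k$ for some $q_1,\dots,q_k\in P$. By Lemma 2, this is an open condition on $x$. Lemma 6 therefore gives:
$$\text{if $g$ is injective, and independent at $x$, then $g(x)$ is interior to $g(W)$.} \tag{4}$$

By Lemma 4, we can choose a distance map $f=(f_1,\dots,f_n)$, $f_i=u_{p_i}$, that is bi-Lipschitz near $x_0$ and has *as few components as possible*. It is independent at $x_0$. Otherwise $D(a\cdot f)(x_0,\cdot)=0$ for some unit vector $a$, and Corollary 3 and Lemma 5 would let us delete a component.

Choose an open neighborhood $V\subset\frac12B$ of $x_0$ on which $f$ is bi-Lipschitz and everywhere independent. By (4), $f(V)$ is open. So $f:V\to\mathbb R^n$ is a chart. Since $x_0$ was arbitrary, such charts cover $X$.

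### Step 2. The $C^1$ structure

Let $w$ be regular on an open set $W\subset V$. The map $(f,w):W\to\mathbb R^{n+1}$ is injective. Its image is the graph of a function, so it has no interior points. By (4), $(f,w)$ is nowhere independent. Since $f$ is independent, for each $x\in W$ there is a unique $a(x)\in\mathbb R^n$ such that
$$Dw(x,q)=a(x)\cdot Df(x,q)\qquad\text{for all }q\in P. \tag{5}$$
Fix $x$ and apply Corollary 3 to $w-a(x)\cdot f$. As $y\to x$,
$$w(y)-w(x)-a(x)\cdot(f(y)-f(x))=o(|xy|)=o(\|f(y)-f(x)\|).$$
Thus $w\circ f^{-1}$ is differentiable at $f(x)$ with gradient $a(x)$. We denote this gradient by $\nabla w(x)$.

Choose $q_1,\dots,q_n$ so that the vectors $Df(x,q_j)$ form a basis. Near $x$, the equations (5) for these $q_j$ form an invertible linear system for $\nabla w$. Its coefficients and right-hand side are continuous by Lemma 2, so $\nabla w$ is continuous. Since Lemma 2 allows the function to vary, the same system shows that $\nabla u_p(x)$ is jointly continuous in $(p,x)\in P\times V$.

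The components of every chart are regular, so the transition maps are $C^1$ diffeomorphisms. In particular $n$ is locally constant, and hence constant. This proves part 1 and shows that $X$ is a manifold.

For the rest of this section and in Section 5, we identify $V$ with $f(V)\subset\mathbb R^n$.

### Step 3. The Finsler metric

For $y,z\in V$ we have
$$|yz|=\max_{p\in P}|d_p(y)-d_p(z)| . \tag{6}$$
Indeed, each $d_p$ is $1$-Lipschitz, and equality holds when $p$ lies on the prolongation of $[yz]$. Since $d_p\ge r$ on $V$, Step 2 shows that $\nabla d_p(x)=\nabla u_p(x)/(2d_p(x))$ is continuous on $P\times V$. Define
$$F(x,v)=\max_{p\in P}|\nabla d_p(x)\cdot v| . \tag{7}$$
This function is continuous, and it is a seminorm in $v$.

Let $c$ be a $C^1$ curve in $V$. By joint continuity and the compactness of $P$, the difference quotients of $d_p\circ c$ converge uniformly in $p$. So (6) gives
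$$F(c(t),c'(t))=\lim_{s\to t}\frac{|c(s)c(t)|}{|s-t|}. \tag{8}$$
Hence $F$ does not depend on the chart. Since the chart is bi-Lipschitz, (8) also gives $F(x,v)>0$ for $v\ne0$.

We have $|(d_p\circ c)'|\le F(c,c')$ for all $p\in P$. By (6), the $F$-length of $c$ is therefore at least the distance between its endpoints. By subdivision, the same holds for every $C^1$ curve in $X$.

Conversely, every segment is a $C^1$ curve, because a differentiable semiconvex function of one variable is $C^1$. By (8), its $F$-length equals the distance between its endpoints. This proves part 3.

### Step 4. The DC structure

The claim is local. Fix $x\in V$ and a small open coordinate cube $Q\subset V$ centered at $x$. For $y,z$ close to $x$, let $m$ be the midpoint of $[yz]$, and let $\bar m=(y+z)/2$ be the coordinate midpoint. By (2),
$$2(\bar m_i-m_i)=\Delta f_i\ge-\tfrac\lambda2|yz|^2 . \tag{9}$$
Let $b\in Q$ have coordinates $b_i=\min(m_i,\bar m_i)$. Then $b_i\le\bar m_i$, and $0\le m_i-b_i\le\frac\lambda4|yz|^2$ by (9).

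Call a function on $Q$ *decreasing* if it is nonincreasing in each coordinate, and *increasing* if it is nondecreasing in each coordinate. For a Lipschitz function $H$ on $Q$ we obtain, with $C$ independent of $y$ and $z$,
$$\begin{aligned}
H(\bar m)&\le H(b)\le H(m)+C|yz|^2&&\text{if $H$ is decreasing,}\\
H(\bar m)&\ge H(b)\ge H(m)-C|yz|^2&&\text{if $H$ is increasing.}
\end{aligned}$$
The distances $|yz|$ and $\|y-z\|$ are comparable. So the criterion (2), used in $X$ and in $\mathbb R^n$, gives the following near $x$.

- **(i)** If $H$ is decreasing and semiconvex in $X$, then it is semiconvex in coordinates.
- **(ii)** If $H$ is increasing and semiconvex in coordinates, then it is semiconvex in $X$.

Put
$$s=\sum_if_i,\qquad h=\sum_iu_{\sigma_x(p_i)} .$$
The distance from $x_0$ to $\sigma_x(p_i)$ is at most $2|x_0x|+2r<3r$. So $h$ is regular, and it is $C^1$ by Step 2. By (1), $h+s$ has a minimum at $x$. Hence $\nabla h(x)=(-1,\dots,-1)$. After shrinking $Q$, all partial derivatives of $h$ are at most $-\frac12$ on $Q$.

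Let $w$ be semiconvex in $X$ near $x$, and shrink $Q$ so that $w$ is Lipschitz on it. For large $L$, both $w+Lh$ and $Lh$ are decreasing and semiconvex in $X$. By (i), their difference $w$ is DC in coordinates.

Conversely, let $w$ be semiconvex in coordinates. For large $L$, (ii) applies to $w+Ls$ and $Ls$, so $w$ is DC in $X$. Taking differences proves part 2 and completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Lemma 1 gives the first assertion and shows that Section 4 applies to our normal ball $B$.

Now $|\Delta f_i|\le\frac\lambda2|yz|^2$, so the identity in (9) gives $\|m-\bar m\|\le C\|y-z\|^2$. Suppose that $w$ is $L$-Lipschitz near $x\in V$ and that both $w$ and $-w$ are $\mu$-semiconvex there. For $y,z$ near $x$,
$$|w(y)+w(z)-2w(\bar m)|\le|\Delta w|+2|w(m)-w(\bar m)|\le C'\|y-z\|^2 ,$$
where $C'$ depends only on $L$, $\mu$ and the chart. The bound on the left-hand side passes to mollifications of $w$, whose Hessians therefore have operator norm at most $4C'$. Hence $\nabla w$ is $4C'$-Lipschitz near $x$.

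By Lemma 1, this applies to the components of every other chart, and to $u_p$ on every normal ball containing $p$. So the transition maps and these functions are $C^{1,1}$.

It also applies to all $u_p$ with $p\in P$, with a constant and a neighborhood independent of $p$. Thus $\nabla d_p=\nabla u_p/(2d_p)$ is bounded and Lipschitz near $x$, uniformly in $p\in P$. By (7), $F$ is locally Lipschitz. ∎

## 6. Proof of Theorem C

By Lemma 4, there are distance maps that are bi-Lipschitz on *some* nonempty open set $W\subset B$. Choose such a map $f:W\to\mathbb R^n$ with $n$ as small as possible. We claim that $f(W)$ has an interior point.

Suppose not. Take $\varepsilon$ from Lemma 5, a Lipschitz constant $L$ for $f$, and a finite $(\varepsilon/L)$-net $A$ in the unit sphere of $\mathbb R^n$. For $a\in A$ put
$$E_a=\{y\in W:\ a\cdot Df(y,q)\le\varepsilon\text{ for all }q\in P\}.$$
By Lemma 6 and the bound $\|Df\|\le L$, the union of the $E_a$ is dense in $W$. A finite union of nowhere dense sets is nowhere dense. So some $E_a$ is dense in a ball $B(x,2\rho)\subset W$.

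Apply Lemma 2 to each component of $f$. It shows that $a\cdot Df(y,q)\le\varepsilon$ for every $(y,q)\in B(x,2\rho)\times P$ such that $f\circ\gamma_{yq}$ is differentiable at $0$. By semiconvexity, $f$ is differentiable along any segment at all but countably many points. Hence (3) gives
$$a\cdot(f(z)-f(y))\le\varepsilon|yz|\qquad\text{for all }y,z\in B(x,\rho).$$
Exchanging $y$ and $z$, we see that $a\cdot f$ is $\varepsilon$-Lipschitz on $B(x,\rho)$. Lemma 5 now contradicts the minimality of $n$. This proves the claim.

Let $M\subset X$ be the open set of points that have a neighborhood homeomorphic to an open subset of $\mathbb R^n$. By the claim, $M$ is nonempty.

To see that $M$ is closed, let $x\in\overline M$. Take a normal ball $B(x,\tau)$ and a point $y\in M$ in it, and let $m$ be the midpoint of $x$ and $y$. The reflection $\sigma_m$ preserves the distance to $m$. By the uniqueness and continuity of segments, it is a continuous involution of $B(m,\tau)$. It exchanges $x$ and $y$, so $x\in M$. Since $X$ is connected, $M=X$. ∎
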